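# Contact Lie algebras without invariant horizontal foliations, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubrov and Komrakov classified the finite-dimensional real Lie algebras of contact vector fields in dimension 3 that are not prolongations of point transformations. We solve this problem in every dimension $2n+1$, for algebras that are not prolonged from any manifold of smaller dimension. Equivalently, they preserve no foliation tangent to the contact distribution. We also classify the infinite-dimensional transitive algebras with this property.

## 1. Introduction

Let $(M,C)$ be a contact manifold of dimension $2n+1\ge3$. Call a Lie algebra of contact vector fields **$C$-primitive** if no open subset of $M$ carries an invariant foliation of positive dimension tangent to $C$. For $n=1$ this is irreducibility in Lie's sense [DK, Theorem 1].

**Previous results.** For $n=1$, Lie [L] found three finite-dimensional irreducible algebras over $\mathbb C$. Doubrov and Komrakov [DK] found eight types over $\mathbb R$. There are three infinite-dimensional algebras over either field.

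For $n\geq2$, the classifications known to me concern special classes.

- Lie [L] gave analogues of his three algebras, and Scheffers [S] determined a class of contact groups for $n=2$.
- Morimoto [M2] developed the theory of transitive algebras preserving a distribution, including contact algebras.
- Contact gradings of real simple Lie algebras are classified [CS].
- Alekseevsky [A] described the homogeneous contact manifolds of a *given* group by coadjoint orbits. This led to classifications for compact groups [ASp] and for semisimple symmetric contact spaces [AG].

Related symplectic problems are treated in [ASa] for dimension four, and in [BC] for trivial isotropy.

**What is new.** Theorems A and B classify the $C$-primitive algebras for all $n$, with no assumption on the algebra or on its isotropy representation. The main theorem of [DK] is the case $n=1$ of Theorem A.

For $n\ge2$, $C$-primitivity is much weaker than irreducibility of the isotropy representation on $C$. The following phenomena appear, none of which occurs for $n=1$:

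- continuous families of semisimple algebras, with five series of exceptions;
- algebras coupling a semisimple orbit to a Heisenberg algebra;
- products of real and holomorphic Poisson algebras.

Many individual models are classical. The new content is the exact and complete list.

For $n\ge2$ one can also impose the weaker condition that no *Legendrian* foliation be invariant. The additional algebras so obtained are still prolonged from fewer variables (Lemma 1), and we do not classify them.

The use of abelian ideals below is borrowed from the orbit method [Di]. Comparing roots modulo the contact form is an idea used for compact CR manifolds in [ASp].

## 2. Results

### Pairs

A **pair** $(\mathfrak g,\theta)$ is a real Lie algebra, finite-dimensional or linearly compact, with a nonzero continuous linear form. Two pairs are *equivalent* if an isomorphism carries one form to a multiple of the other. Put
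$$\mathfrak k=\ker\theta,\qquad B(x,y)=\theta([x,y]),\qquad \mathfrak g_0=\{x\in\mathfrak k: B(x,\mathfrak k)=0\},\qquad 2n=\dim\mathfrak k/\mathfrak g_0 .$$
Then $\mathfrak g_0$ is an open subalgebra. For $x\in\mathfrak g_0$ we have $\theta\circ\operatorname{ad}x=\tau(x)\theta$ with $\tau(x)\in\mathbb R$. A subspace is *isotropic* if $B$ vanishes on it.

A pair is **effective** if $\mathfrak k$ contains no nonzero ideal. Note that an ideal contained in $\mathfrak k$ lies in $\mathfrak g_0$. A pair is **primitive** if it is effective and there is no subalgebra $\mathfrak q$ with $\mathfrak g_0\subsetneq\mathfrak q\subset\mathfrak k$.

Let $\eta$ be a contact form. A transitive algebra of germs of contact fields at $o$ gives an effective pair by $\theta(X)=\eta(X)(o)$. Here $\mathfrak g_0$ is the isotropy algebra, $\mathfrak k/\mathfrak g_0=C_o$, and $B$ induces $d\eta$ on $C_o$. Conversely, an effective pair has a unique realization, which is formal in the infinite-dimensional case [GS], [DK, §3].

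Invariant foliations tangent to $C$ correspond to subalgebras between $\mathfrak g_0$ and $\mathfrak k$. Thus transitive $C$-primitive algebras correspond to primitive pairs.

### Ingredients

For a symplectic space $(V,\omega)$, let $\mathfrak{heis}(V)=V\oplus\mathbb Rz$ with $[u,v]=\omega(u,v)z$. The algebra $\mathfrak{csp}(V)$ acts on it by derivations.

A module $V$ is **anisotropic** if it has no nonzero isotropic submodule. Every submodule is then nondegenerate. So $V$ is an orthogonal sum of irreducible modules and has no nonzero invariant vector.

Let $\mathfrak s$ be real semisimple with Killing form $\kappa$. Let $\lambda=\kappa(x,\cdot)$, and let $\mathfrak l$ be the centralizer of $x$. Call $\lambda$ **strongly elliptic** if $x$ is semisimple and the centre $\mathfrak z$ of $\mathfrak l$ acts on $\mathfrak s$ with purely imaginary eigenvalues. For compact $\mathfrak s$, every form is strongly elliptic.

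For such $\lambda$, put $\mathfrak l'=\mathfrak l\cap\ker\lambda$ and fix a Cartan subalgebra $\mathfrak t\subset\mathfrak l$. The form $\nu=i\lambda|_{\mathfrak t}$ lies in the real span of the roots. We write $\parallel$ for proportionality and $h_\alpha$ for coroots. In simply laced types all roots are called long.

Call $\lambda$ **exceptional** in the following five cases.

- **(X1)** $\mathfrak s$ is simple and $\nu$ is proportional to a root.
- **(X2)** $\mathfrak s$ is simple, $\nu\parallel\alpha+\alpha'$ for orthogonal long roots $\alpha,\alpha'$, and the top eigenspace of $\operatorname{ad}(h_\alpha+h_{\alpha'})$ is of real type, that is, the complexification of a real $\mathfrak l'$-module.
- **(X3)** $\mathfrak s$ has two simple ideals and $\nu\parallel\alpha-\beta$, with one root from each. Each root is long or belongs to an ideal of type $G_2$. The roots are both compact or both noncompact.
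- **(X4)** $\mathfrak s$ has type $C_m$ ($m\ge2$) or $G_2$, and $\nu\parallel\alpha-\beta$, where $\{\alpha,\beta\}$ is a base of a subsystem of type $C_2$ or $G_2$ respectively. The roots are both compact or both noncompact.
- **(X5)** $\mathfrak s=\mathfrak{so}(7)$ or $\mathfrak{so}(3,4)$, and $\nu\parallel\varepsilon_1+\varepsilon_2+\varepsilon_3$ in suitable standard coordinates.

In (X3) and (X4) the two roots are automatically imaginary (§6).

### The classification

**Theorem A.** *A $C$-primitive Lie algebra of contact vector fields is transitive on a dense open set. The finite-dimensional primitive pairs with $n\ge1$ are exactly the following.*

**(P)** *$\mathfrak g=\mathfrak g^{-2}\oplus\dots\oplus\mathfrak g^2$ is simple with a contact grading, $\ker\theta=\mathfrak g^{\ge-1}$, and $\mathfrak g\not\cong\mathfrak{sl}(n+2,\mathbb R)$.*

**(E)** *$\mathfrak g$ is semisimple, and $\theta$ is strongly elliptic, nonzero on each simple ideal, and not exceptional.*

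**(A)** *$\mathfrak g=\mathfrak r\ltimes\mathfrak{heis}(V)$, where $\mathfrak r\subset\mathfrak{csp}(V)$ and $V\ne0$ is an anisotropic $\mathfrak r$-module. Here $\ker\theta=\mathfrak r\oplus V$.*

**(M)** *$\mathfrak g=\mathfrak r\ltimes\mathfrak{heis}(V)$, where $\mathfrak r=\mathfrak s\oplus\mathfrak c$ is reductive with centre $\mathfrak c$ and acts by $\rho:\mathfrak r\to\mathfrak{sp}(V)$. We allow $V=0$. The form is given by $\theta(z)=1$, $\theta(\mathfrak c+V)=0$ and $\theta|_{\mathfrak s}=\lambda$, where:*

- *$\lambda\ne0$ is strongly elliptic;*
- *$V$ is anisotropic under $\mathfrak l\oplus\mathfrak c$;*
- *no nonzero ideal of $\mathfrak r$ lies in $\ker\rho\cap\ker\theta$.*

*In (M) we have $2n=\dim\mathfrak s/\mathfrak l+\dim V$.*

*The four families are disjoint. Complete invariants are:*

- *in (P), the algebra $\mathfrak g$;*
- *in (E), the algebra and the $\operatorname{Aut}(\mathfrak g)$-orbit of $\mathbb R\theta$;*
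- *in (A), the conformally symplectic conjugacy class of $\mathfrak r$;*
- *in (M), the data $(\mathfrak r,\rho,V,\omega,\lambda)$ up to isomorphism and common rescaling of $\omega$ and $\lambda$.*

For the infinite-dimensional case, consider the Poisson algebras
$$\mathcal P_m(\mathbb R)=\mathbb R[[p_1,\dots,p_m,q_1,\dots,q_m]],\qquad \mathcal P_m(\mathbb C)=\mathbb C[[p_1,\dots,q_m]]/i\mathbb R\qquad(m\ge1),$$
regarded as real Lie algebras. Put $z=1$ and $\theta(f)=\operatorname{Re}f(0)$. Let $D$ be the derivation that multiplies terms of degree $k$ by $1-k/2$.

Let $(\mathfrak f,\theta)$ be a pair with an ideal $\mathbb Rz$, where $\theta(z)=1$, and write $[x,z]=\chi(x)z$. Let $x\in\mathfrak f$ act by $\chi(x)D$ on one of these Poisson algebras $\mathcal P$. Define $\mathfrak f*\mathcal P$ to be $\mathfrak f\ltimes\mathcal P$ with the two elements $z$ identified. The two forms combine to make it a pair.

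**Theorem B.** *The infinite-dimensional primitive pairs with $n\ge1$ are the full formal contact algebra $K_{2n+1}(\mathbb R)$ and the pairs*
$$\mathfrak f*\mathcal P_{m_1}(F_1)*\dots*\mathcal P_{m_k}(F_k),\qquad k\ge1,\quad F_j\in\{\mathbb R,\mathbb C\}.$$
*Here $\mathfrak f$ is of type (A) or (M), or is $\mathbb Rz$, or is $\langle y,z\rangle$ with $[y,z]=z$. The pair $\mathfrak f$ and the unordered list of Poisson factors are uniquely determined.*

## 3. Preliminaries

**Lemma 1.** *(a) A $C$-primitive algebra is transitive on a dense open set.*

*(b) An algebra fails to be $C$-primitive if and only if, on some open set, it is the restriction to an invariant contact submanifold of $\mathbb PT^*N$ of the prolongation of an action on a manifold $N$ with $\dim N<\dim M$.*

*Proof.* (a) The rank of the algebra is locally constant on a dense open set. Where this rank is less than $\dim M$, there is a local invariant function $F$ with $dF\ne0$. Since $C$ is not integrable, $dF|_C\neq0$ on a smaller open set. There the symplectic orthogonal of $C\cap\ker dF$ is an invariant line field in $C$, and line fields are integrable.

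(b) Let $\pi:U\to N$ be a local quotient by an invariant foliation tangent to $C$. The map $m\mapsto d\pi(C_m)\in\mathbb PT^*N$ is equivariant, and it pulls a local contact form back to a contact form. Hence it is an immersion. Conversely, the fibres of the projection to $N$ form an invariant foliation tangent to $C$ wherever the projection has constant rank. ∎

**Lemma 2.** *Let $(\mathfrak g,\theta)$ be primitive.*

*(a) If $\mathfrak a$ is an isotropic subalgebra normalized by $\mathfrak g_0$, then $\mathfrak a\cap\mathfrak k\subset\mathfrak g_0$.*

*(b) There is at most one nonzero abelian ideal. It has the form $\mathbb Rz$ with $\theta(z)=1$.*

*(c) If $I\neq0$ is a closed ideal, then $I\cap\mathfrak k$ contains no nonzero ideal of $I$.*

*Proof.* (a) The space $\mathfrak g_0+(\mathfrak a\cap\mathfrak k)$ is a subalgebra contained in $\mathfrak k$.

(c) Let $J$ be the largest ideal of $I$ contained in $\mathfrak k$. For any $x\in\mathfrak g$, the space $J+[x,J]$ is an ideal of $I$. So $x$ normalizes $J$ as soon as $[x,J]\subset\mathfrak k$. This holds for $x\in\mathfrak g_0$, and (a) gives $J\subset\mathfrak g_0$. It therefore holds for all $x\in\mathfrak k$. Since $\mathfrak g=\mathfrak k+I$, the space $J$ is an ideal of $\mathfrak g$, so $J=0$.

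(b) By (c), the closure of an abelian ideal meets $\mathfrak k$ trivially. Two distinct one-dimensional ideals would span a two-dimensional abelian ideal. ∎

When the ideal $\mathbb Rz$ exists, we write $[x,z]=\chi(x)z$. Then $\tau=\chi$ on $\mathfrak g_0$.

**Lemma 3.** *Let $\mathfrak s$ be semisimple, and let $\lambda=\kappa(x,\cdot)$ have stabilizer $\mathfrak l$. If no subalgebra $\mathfrak p\supsetneq\mathfrak l$ satisfies $\lambda([\mathfrak p,\mathfrak p])=0$, then $\lambda$ is strongly elliptic.*

*Proof.* Let $x=x_s+x_n$ be the Jordan decomposition, and let $\mathfrak m$ be the centralizer of $x_s$. If $x_n\ne0$, include it in an $\mathfrak{sl}_2$-triple of $[\mathfrak m,\mathfrak m]$ with neutral element $h$. The nonnegative part $\mathfrak p$ of $\mathfrak m$ under $\operatorname{ad}h$ contains both $\mathfrak l$ and $h\notin\mathfrak l$. Moreover $x_n\perp\mathfrak p$ and $x_s\perp[\mathfrak m,\mathfrak m]$. This contradicts the hypothesis, so $x$ is semisimple.

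The centre of $\mathfrak l$ consists of semisimple elements and contains their hyperbolic parts. If it contained a nonzero hyperbolic element $h$, we could take $\mathfrak p$ to be the sum of $\mathfrak l$ and the positive eigenspaces of $\operatorname{ad}h$. ∎

For strongly elliptic $\lambda$, decompose $\mathfrak s_{\mathbb C}$ under $\mathfrak z$:
$$\mathfrak s_{\mathbb C}=\mathfrak l_{\mathbb C}\oplus\bigoplus_{\mu\ne0}\mathfrak s_\mu .$$
Each $\mathfrak s_\mu$ is irreducible under $\mathfrak l_{\mathbb C}$ [Ko], and hence under $[\mathfrak l,\mathfrak l]\subset\mathfrak l'$. Complex conjugation $\sigma$ exchanges $\mathfrak s_\mu$ and $\mathfrak s_{-\mu}$. The form $\lambda([a,b])=\mu(x)\kappa(a,b)$ pairs these two spaces nondegenerately. Therefore:

> **(F)** A $\sigma$-stable isotropic subspace of $\mathfrak s_{\mathbb C}$ contains no $\mathfrak s_\mu$.

## 4. Algebras that are not semisimple

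### Necessity

Let $(\mathfrak g,\theta)$ be finite-dimensional and primitive, with nilradical $\mathfrak n\ne0$. By Lemma 2(b), the centre of $\mathfrak n$ is $\mathbb Rz$. If $\mathfrak n$ had nilpotency class at least 3, the penultimate nonzero term of its lower central series would be an abelian ideal of dimension at least 2. Thus $\mathfrak n=\mathfrak{heis}(V)$, with $V=\mathfrak n\cap\mathfrak k$ and $\omega=B|_V$ nondegenerate.

Put
$$\mathfrak b=\{x:B(x,V)=0\}=\{x:[x,V]\subset V\}.$$
This is a subalgebra containing $\mathfrak g_0$, and $\mathfrak g=\mathfrak b\oplus V$. The quotient $\mathfrak b/\mathbb Rz\cong\mathfrak g/\mathfrak n$ is reductive. Let $\mathfrak c\subset\mathfrak b\cap\mathfrak k$ be the lift of its centre.

For $y\in\mathfrak c$ we have $[\mathfrak g_0,y]\subset\mathbb Rz\cap\mathfrak k=0$. Lemma 2(a) gives $y\in\mathfrak g_0$. Consequently
$$[\mathfrak c,\mathfrak b\cap\mathfrak k]\subset\mathbb Rz\cap\mathfrak k=0. \tag{1}$$

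*Suppose $\chi\ne0$.* Since $\chi$ vanishes on $\mathfrak n+[\mathfrak g,\mathfrak g]$, there is $y\in\mathfrak c$ with $\chi(y)\ne0$. By (1), $\mathfrak r=\mathfrak b\cap\mathfrak k$ is the centralizer of $y$ in $\mathfrak b$. So $\mathfrak r$ is a subalgebra, $\mathfrak r=\mathfrak g_0$, and $\dim V=2n>0$.

The kernel of the action of $\mathfrak r$ on $V$ is an ideal of $\mathfrak g$ inside $\mathfrak k$, so it is zero. Lemma 2(a) shows that $V$ is anisotropic. This is type (A).

*Suppose $\chi=0$.* By (1), the radical $\mathfrak c+\mathbb Rz$ of $\mathfrak b$ is central in $\mathfrak b$. Hence $\mathfrak b=\mathfrak s\oplus\mathfrak c\oplus\mathbb Rz$ with $\mathfrak s$ semisimple. Let $\lambda=\theta|_{\mathfrak s}$ have stabilizer $\mathfrak l$. Then
$$\mathfrak g_0=(\mathfrak l\oplus\mathfrak c\oplus\mathbb Rz)\cap\mathfrak k. \tag{2}$$
Lemmas 2(a) and 3 show that $\lambda$ is strongly elliptic and that $V$ is anisotropic under $\mathfrak l\oplus\mathfrak c$. An ideal of $\mathfrak s\oplus\mathfrak c$ that acts trivially on $V$ is an ideal of $\mathfrak g$, so effectiveness gives the last condition in (M). We obtain (A) if $\lambda=0$, and (M) otherwise.

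### Sufficiency

In (A) we have $\mathfrak g_0=\mathfrak r$. Intermediate subalgebras correspond to isotropic submodules of $V$, and effectiveness follows from faithfulness.

In (M), formula (2) holds. An ideal $I\subset\mathfrak k$ lies in $\mathfrak g_0\subset\mathfrak r\oplus\mathbb Rz$, so $[I,V]\subset I\cap V=0$. As an ideal of the reductive algebra $\mathfrak r\oplus\mathbb Rz$, it is the sum of an ideal of $\mathfrak s$ and a subspace of $(\mathfrak c+\mathbb Rz)\cap\mathfrak k=\mathfrak c$. Hence $I=0$.

Let $\mathfrak g_0\subset\mathfrak q\subset\mathfrak k$ be a subalgebra. Then $\mathfrak p=\mathfrak q+\mathbb Rz$ is an isotropic subalgebra containing $\mathfrak l\oplus\mathfrak c$. Anisotropy gives $\mathfrak p\cap V=0$. Thus $\mathfrak p/\mathbb Rz$ is the graph of a cocycle
$$f:\mathfrak r_1=\mathfrak s_1\oplus\mathfrak c\to V,\qquad \mathfrak l\subset\mathfrak s_1\subset\mathfrak s,$$
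which vanishes on $\mathfrak l\oplus\mathfrak c$.

The algebra $(\mathfrak s_1)_{\mathbb C}$ is the sum of $\mathfrak l_{\mathbb C}$ and certain spaces $\mathfrak s_\mu\oplus\mathfrak s_{-\mu}$. Its set of roots is symmetric, so $\mathfrak r_1$ is reductive. The $\mathfrak r_1$-module $V$ is anisotropic, hence semisimple without invariants. Therefore $H^1(\mathfrak r_1,V)=0$ [HS].

So $f(x)=xv$ for some $v\in V$. This vector is killed by $\mathfrak l\oplus\mathfrak c$, hence $v=0$. Now $\mathfrak s_1\subset\mathfrak p$ is isotropic, and (F) gives $\mathfrak s_1=\mathfrak l$. Thus $\mathfrak q=\mathfrak g_0$.

### Invariants

In both families the centre of $\mathfrak r$ acts faithfully and semisimply on $V$, so the nilradical is $\mathfrak{heis}(V)$. The construction above therefore recovers all the data from $(\mathfrak g,\theta)$. Rescaling $\theta$ rescales $\omega$ and $\lambda$ together. The space $\mathfrak b\cap\mathfrak k$ is a subalgebra in (A) and is not one in (M).

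## 5. Semisimple algebras

Let $(\mathfrak g,\theta)$ be primitive, with $\mathfrak g$ semisimple and $\theta=\kappa(x,\cdot)$. Effectiveness means that $x$ has a nonzero component in every simple ideal.

**Suppose $x$ is nilpotent.** Grade $\mathfrak g$ by the neutral element $h$ of an $\mathfrak{sl}_2$-triple with $x\in\mathfrak g^2$. The algebra $\mathfrak g_0$ normalizes $\mathbb Rx$, so $\mathfrak g_0\subset\mathfrak g^{\ge0}\subset\mathfrak k$. Primitivity forces $\mathfrak g_0=\mathfrak g^{\ge0}$. Therefore
$$\mathfrak g^{\ge2}=[\mathfrak g^{\ge0},x]=\mathbb Rx .$$
All components of $x$ in the simple ideals lie in $\mathfrak g^2$. So $\mathfrak g$ is simple, and the grading is a contact grading.

For a contact grading, intermediate subalgebras correspond to isotropic $\mathfrak g^0$-submodules of $\mathfrak g^{-1}$. We use the following standard facts [CS, §§3.2, 4.2].

- A contact grading is unique up to automorphism.
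- Outside type $A$, the module $\mathfrak g^{-1}_{\mathbb C}$ is irreducible.
- In type $A$, it is the sum of two inequivalent irreducible isotropic modules. These are defined over $\mathbb R$ for $\mathfrak{sl}(n+2,\mathbb R)$. They are exchanged by conjugation for the other real forms that have a contact grading, namely $\mathfrak{su}(p,q)$.

This gives exactly (P).

**Suppose $x_s\ne0$.** The Killing form is nondegenerate on the centre of the centralizer of $x_s$. This centre contains $x_s$ and is orthogonal to $x_n$. So it contains an element $w$ with $\theta(w)=1$ and $[w,x]=0$.

It follows that $\tau=B(\cdot,w)=0$. Hence $\mathfrak g_0=\mathfrak l\cap\mathfrak k$, where $\mathfrak l$ is the centralizer of $x$. By Lemmas 2(a) and 3, $\theta$ is strongly elliptic. The next proposition completes the proof of Theorem A.

## 6. The exceptional forms

**Proposition 4.** *Let $\lambda$ be strongly elliptic and nonzero on every simple ideal of $\mathfrak s$. Then $(\mathfrak s,\lambda)$ is primitive if and only if $\lambda$ is not exceptional.*

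Every simple ideal of $\mathfrak s$ is absolutely simple. Indeed, a complex ideal would meet $\mathfrak z$ in a nonzero complex subspace, which cannot consist of elliptic elements. The roots of $\mathfrak l$ are those orthogonal to $\nu$. We write $e_\alpha$ for root vectors.

Call a subspace $U\subset\bigoplus\mathfrak s_\mu$ **admissible** if it is nonzero and $\sigma$-stable, and $\mathfrak l'_{\mathbb C}\oplus U$ is a subalgebra. The pair fails to be primitive exactly when an admissible $U$ exists. Such a $U$ is an isotropic $\mathfrak l'$-module.

### 6.1. Three computations

**Lemma 5.** *Let $\alpha,\beta$ be linearly independent roots such that $\gamma=\alpha-\beta$ is proportional to $\nu$ and is not a root. Suppose that $\mathbb Ce_\alpha$ and $\mathbb Ce_\beta$ are $\mathfrak l$-submodules. Then $\alpha$ and $\beta$ are imaginary. An admissible $U$ containing some $e_\alpha+ce_\beta$ with $c\ne0$ exists if and only if they are both compact or both noncompact.*

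*Proof.* We have $(\alpha,\beta)\le0$, so $\gamma(h_\alpha)>0>\gamma(h_\beta)$. Each of the two lines is therefore one of the spaces $\mathfrak s_\mu$, and $\sigma$ maps it to the opposite root space.

Normalize so that $[e_\alpha,e_{-\alpha}]=h_\alpha$ and $\sigma e_\alpha=\eta_\alpha e_{-\alpha}$. Here $\eta_\alpha=-1$ for a compact root and $+1$ for a noncompact root. Do the same for $\beta$. For $u=e_\alpha+ce_\beta$,
$$[u,\sigma u]=\eta_\alpha h_\alpha+|c|^2\eta_\beta h_\beta .$$
This lies in $\ker\lambda$ for some $c\ne0$ exactly when $\eta_\alpha=\eta_\beta$. In that case $\mathbb Cu+\mathbb C\sigma u$ is admissible, because $\mathfrak l'$ acts on $e_\alpha$ and $e_\beta$ by the same character. ∎

**Lemma 6.** *Let $\mathfrak s$ be simple and $\nu\parallel\alpha+\alpha'$, where $\alpha,\alpha'$ are orthogonal long roots. Let $T$ be the top eigenspace of $\operatorname{ad}H$, where $H=h_\alpha+h_{\alpha'}$. An admissible $U$ with $U\cap(T\oplus\sigma T)\ne0$ exists if and only if $T$ is of real type. This is always so when $(\alpha+\alpha')/2$ is a root.*

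*Proof.* The type is not $G_2$. Give long roots squared length 2, and put $\varepsilon_0=(\alpha+\alpha')/2$. For any root $\delta$, the integer $\delta(H)=2(\delta,\varepsilon_0)$ is at most $2\sqrt2$. So $T$ is the eigenspace for $2$, and $\sigma T$ is the eigenspace for $-2$. The $\mathfrak l$-module $T$ is irreducible, because its highest vectors are highest vectors of $\mathfrak s_{\mathbb C}$.

Apart from possibly $\varepsilon_0$, the roots in $T$ are long roots $\varepsilon_0+\xi$, where $\xi\perp\varepsilon_0$ is a unit vector. Two distinct such roots have inner product 0 or 1. Their vectors $\xi$ are therefore opposite or orthogonal. Applying $-s_\alpha s_{\alpha'}$ shows that these roots are $\varepsilon_0\pm\varepsilon_j$ for an orthonormal family $\varepsilon_j$.

It follows that
$$\mathfrak a=T\oplus[T,\sigma T]\oplus\sigma T\cong\mathfrak{so}(m+2,\mathbb C),\qquad m=\dim T .$$
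This subalgebra contains $H$ and is normalized by $\mathfrak l$. Its centralizer is Killing-orthogonal to it. So $\mathfrak l'_{\mathbb C}$ is the sum of $\mathfrak{so}(m,\mathbb C)$ and that centralizer, and $T\cong\sigma T\cong\mathbb C^m$ as $\mathfrak l'$-modules. Irreducibility gives $m\ge3$.

Every nonzero proper submodule of $T\oplus\sigma T$ is isomorphic to $\mathbb C^m$. It is isotropic, because $\mathbb C^m$ has no nonzero invariant skew form. Brackets of elements of $T\oplus\sigma T$ lie in $\mathfrak l_{\mathbb C}$, so such a submodule is admissible whenever it is $\sigma$-stable. Conversely, by (F), an admissible $U$ meets $T\oplus\sigma T$ in a proper $\sigma$-stable submodule.

Now $(T\oplus\sigma T)^\sigma$ is isomorphic to $T$ as a real module. It is reducible exactly when $T$ is of real type. If $\varepsilon_0$ is a root, then $m$ is odd, and a self-conjugate irreducible module of odd dimension is of real type. ∎

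**Lemma 7.** *Let $\mathfrak s$ have type $B_3$ and $\nu\parallel\varepsilon_1+\varepsilon_2+\varepsilon_3$. An admissible $U$ exists if and only if $\mathfrak s=\mathfrak{so}(7)$ or $\mathfrak{so}(3,4)$.*

*Proof.* The standard real module of $\mathfrak s$ splits as $\mathbb C^{p,q}\oplus\mathbb R$, with $p+q=3$ and $\mathfrak l'=\mathfrak{su}(p,q)$. After complexification, $\mathfrak l'_{\mathbb C}=\mathfrak{sl}(Y)$ with $\dim Y=3$, and
$$\mathbb C^7=Y\oplus Y^*\oplus\mathbb C,\qquad \bigoplus\mathfrak s_\mu=(Y\oplus\Lambda^2Y^*)\oplus(Y^*\oplus\Lambda^2Y).$$
The bracketed terms are the isotypic components, and $\sigma$ exchanges them. By (F), an admissible $U$ meets each in the graph of an isomorphism.

Thus $\mathfrak l'_{\mathbb C}\oplus U$ has dimension 14. The first graph gives nonzero maps $\mathbb C\to Y\to Y^*\to\mathbb C$, so this subalgebra is irreducible on $\mathbb C^7$ and hence semisimple. A Cartan subalgebra of $\mathfrak{sl}(Y)$ is self-centralizing in it, so it has rank 2 and is $G_2$. The real forms of $G_2$ preserve only quadratic forms of signature $(7,0)$ or $(3,4)$, up to sign.

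Conversely, in these two signatures $\lambda$ is unique up to equivalence, with $\mathfrak l'=\mathfrak{su}(3)$ or $\mathfrak{su}(1,2)$. This is the stabilizer of a vector in the compact or split $\mathfrak g_2$ respectively. Finally, $\mathfrak g_2=[\mathfrak l',\mathfrak g_2]\subset\ker\lambda$. ∎

### 6.2. Exceptional forms are not primitive

We use the following property of a root $\alpha$ in an irreducible root system:
$$\alpha+\delta\text{ is not a root for any root }\delta\perp\alpha\iff\alpha\text{ is long, or the type is }G_2. \tag{3}$$
Indeed, for $\alpha$ long or in $G_2$, the sum is too long to be a root. Every other root is a short root of a subsystem $B_2$.

In (X1), let $\nu\parallel\alpha$. If the conditions in (3) hold, then $\mathfrak l'$ centralizes $e_\alpha+\sigma e_\alpha$, which spans an admissible line. Otherwise $\alpha$ is half the sum of two orthogonal long roots, and Lemma 6 applies.

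Cases (X2) and (X5) follow from Lemmas 6 and 7.

Cases (X3) and (X4) follow from Lemma 5, once we know that the two root lines are $\mathfrak l$-submodules. In (X3) this follows from (3). In type $G_2$, the vector $\alpha-\beta$ is regular. In type $C_m$ we may take $\{\alpha,\beta\}=\{2\varepsilon_1,\varepsilon_2-\varepsilon_1\}$, and the roots of $\mathfrak l$ involve only $\varepsilon_3,\dots,\varepsilon_m$.

### 6.3. There are no other exceptions

Let $U$ be admissible. We may assume that $\nu$ is not proportional to a root, since otherwise (X1) holds.

Take a highest weight vector $u\in U$ for $\mathfrak l'_{\mathbb C}$. It is a combination of highest root vectors of the modules $\mathfrak s_\mu$. The roots that occur agree on $\mathfrak t\cap\ker\lambda$, so they lie on an affine line parallel to $\nu$.

By (F), at least two roots occur. In a root system of rank two, a line through three roots is parallel to a root. Hence exactly two occur:
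$$u=e_\alpha+ce_\beta,\qquad c\ne0,\qquad \gamma=\alpha-\beta\parallel\nu .$$
The two modules $\mathfrak s_\mu$ involved are isomorphic over $\mathfrak l'$, so translation by $\gamma$ matches their roots. In particular,
$$\text{for every root }\delta\perp\gamma,\qquad \alpha+\delta\text{ is a root}\iff\beta+\delta\text{ is a root}. \tag{4}$$

Let $\Pi$ be the root system in the plane of $\alpha$ and $\beta$. Since $\gamma$ is not proportional to a root, inspection of the four systems of rank two shows that $\{\alpha,\beta\}$ is a base of $\Pi$. Since $\nu$ is nonzero on every simple ideal, each simple ideal has $\alpha$ or $\beta$ as a root. Below, pairs of roots are normalized by the Weyl group.

**Case $\Pi=A_2$.** Here $\alpha+\beta$ is a root of $\mathfrak l$. In the corresponding $\mathfrak{sl}_3$, write $u=E_{12}+cE_{23}$. Then $U$ contains $u'=[E_{31},u]=E_{32}-cE_{21}$. But $[u,u']=-c(h_\alpha-h_\beta)$, on which $\gamma$ takes the value $-6c$. This contradicts isotropy.

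**Case $\Pi=B_2$ or $G_2$.** If $\mathfrak s$ has type $B_m$ ($m\ge3$) or $F_4$, the pair is $\{\varepsilon_1+\varepsilon_2,-\varepsilon_1\}$, and $\delta=\varepsilon_3$ violates (4). So the type is $C_m$ or $G_2$, and Lemma 5 gives (X4).

**Case $\Pi=A_1\times A_1$.** If the two roots lie in different simple ideals, then (3), (4) and Lemma 5 give (X3). Otherwise $\mathfrak s$ is simple, and there are three possibilities.

- *Both roots are long.* Lemma 6 with $\alpha'=-\beta$ gives (X2).
- *Both roots are short.* In $B_m$ and $F_4$, orthogonal short roots span a plane of type $B_2$. So the type is $C_m$ and the pair is $\{\varepsilon_1+\varepsilon_2,\varepsilon_3+\varepsilon_4\}$. Then $\delta=\varepsilon_1-\varepsilon_2$ violates (4).
- *The lengths differ.* In $C_m$ the pair is $\{2\varepsilon_1,\varepsilon_2+\varepsilon_3\}$, and $\delta=\varepsilon_2-\varepsilon_3$ violates (4). In $B_m$ or $F_4$ the pair is $\{\varepsilon_1+\varepsilon_2,-\varepsilon_3\}$, and $\delta=\varepsilon_4$ violates (4) unless the type is $B_3$. In that type, Lemma 7 gives (X5).

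This proves Proposition 4 and Theorem A. ∎

## 7. Proof of Theorem B

We use the following classical results on real linearly compact Lie algebras.

**(G)** [G], [Co]. Such an algebra has an open subalgebra containing no nonzero ideal if and only if it satisfies the descending chain condition on closed ideals. In that case, every nonabelian minimal closed ideal is isomorphic to $\Sigma[[t_1,\dots,t_r]]$, with $\Sigma$ simple and $r\ge0$.

**(C)** [MT], [R], [M1]. The infinite-dimensional simple algebras are Cartan's algebras $W_m$, $S_m$ ($m\ge3$), $H_{2m}$ and $K_{2m+1}$ over $F=\mathbb R$ or $\mathbb C$. The filtration $\Sigma_{(j)}=\prod_{i\ge j}\Sigma^i$ defined by the standard grading is preserved by continuous automorphisms. Continuous derivations of $W_m$ and $K_{2m+1}$ are inner, and $\operatorname{Der}H_{2m}(F)=H_{2m}(F)\oplus FD$.

In these algebras, differentiation of polynomials shows that
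$$\Sigma_{(j-1)}\subset\overline{[\Sigma,\Sigma_{(j)}]}\qquad(j\ge1). \tag{5}$$

Let $(\mathfrak g,\theta)$ be primitive and infinite-dimensional. Let $Z$ be its largest abelian ideal, so that $Z=0$ or $Z=\mathbb Rz$.

**Step 1: a simple ideal.** By (G), choose $\Sigma=I/Z$ minimal among the infinite-dimensional closed ideals of $\mathfrak g/Z$. The ideal $I$ acts trivially on every finite-dimensional continuous $\mathfrak g/Z$-module, since the kernel of its action is a closed ideal of finite codimension. In particular, $I$ centralizes $Z$. Also, every smaller closed ideal of $\mathfrak g/Z$ inside $\Sigma$ lies in the centre $Q/Z$ of $\Sigma$.

We claim that $Q=Z$. If $Z=0$, this follows from the definition of $Z$. Otherwise, the centre of $Q$ is an abelian ideal of $\mathfrak g$ and so equals $\mathbb Rz$. Thus $B$ is nondegenerate on $Q/Z$. Since $B$ has finite rank, $Q$ is finite-dimensional. Then $I$ centralizes $Q$, so $Q$ is abelian and $Q=Z$.

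Therefore $\Sigma$ is a nonabelian minimal closed ideal of $\mathfrak g/Z$. By Lemma 2(c) and (G), the algebra $I$ satisfies the descending chain condition on its own closed ideals, and so does $\Sigma$. This forces $r=0$ in (G), so $\Sigma$ is simple.

Elements of $\mathfrak g_0$ preserve the filtration by order of vanishing, so they exponentiate to continuous automorphisms of $\mathfrak g$. By (C), $\mathfrak g_0$ normalizes every $\Sigma_{(j)}$.

**Step 2: the case $Z=0$.** Let $j\ge0$ be least with $\theta(\Sigma_{(j)})=0$. Lemma 2(a) gives $\Sigma_{(j)}\subset\mathfrak g_0$.

Suppose $j\ge1$, and let $y\in\Sigma_{(j)}$. The form $\theta\circ(\operatorname{ad}y)^k=\tau(y)^k\theta$ vanishes on $\Sigma$ for large $k$. Since $\theta|_\Sigma\ne0$, we get $\tau(y)=0$. Now (5) gives $\theta(\Sigma_{(j-1)})=0$, a contradiction.

So $j=0$, and $\theta$ defines a $\Sigma_{(0)}$-invariant real hyperplane in $\Sigma/\Sigma_{(0)}$. Among the algebras in (C), only $W_1(\mathbb R)$ and $K_{2m+1}(\mathbb R)$ have such a hyperplane, and it is unique.

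Their derivations are inner, so $\mathfrak g$ is the direct sum of $\Sigma$ and its centralizer. The grading element $e$ has $\tau(e)\ne0$. The identity $\theta([e,y])=\tau(e)\theta(y)$ then shows that the centralizer lies in $\mathfrak k$, so it is zero. As $n\ge1$, we obtain $\mathfrak g=K_{2n+1}(\mathbb R)$. This algebra is primitive because its isotropy acts irreducibly on $C_o$.

**Step 3: if $Z=\mathbb Rz$, then $I$ is a Poisson algebra.** The form $B$ descends to a continuous 2-cocycle on $\Sigma$. It is nonzero, since otherwise the ideal $[I,I]$ would lie in $\mathfrak k$. Its radical contains the image of $I\cap\mathfrak g_0$, because $\tau=\chi=0$ there.

Let $j\ge0$ be least with $B(\Sigma_{(j)},\Sigma)=0$, and suppose $j\ge1$. For $a\in\Sigma_{(0)}$, $b\in\Sigma_{(j)}$ and $y\in\Sigma$,
$$B(a,[y,b])=B([a,y],b)+B(y,[a,b])=0.$$
By (5), the preimage of $\Sigma_{(j-1)}$ in $I$ is an isotropic subalgebra. Lemma 2(a) places it in $\mathfrak g_0+\mathbb Rz$, contradicting the choice of $j$.

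Thus $B$ induces a nonzero invariant real 2-form on $\Sigma/\Sigma_{(0)}$. The grading element excludes the series $W$ and $K$. The subalgebra $\mathfrak{sl}(m,F)$ excludes $S_m$ for $m\ge3$. Hence $\Sigma=H_{2m}(F)$, and the form is $\operatorname{Re}(a\omega)$ with $a\in F^\times$.

A linear change of variables makes $a=1$. Relative to the splitting $I=(I\cap\mathfrak k)\oplus\mathbb Rz$, the cocycle of the extension is $B$. So $(I,\theta)$ is the pair $\mathcal P=\mathcal P_m(F)$.

**Step 4: splitting off $\mathcal P$.** Let $\mathfrak f$ be the closed subalgebra of elements acting on $\Sigma$ by multiples of $D$. By (C), $\mathfrak g=\mathfrak f+\mathcal P$ and $\mathfrak f\cap\mathcal P=\mathbb Rz$.

Suppose $x\in\mathfrak f$ acts on $\Sigma$ as $aD$. Applying $x$ to the bracket of linear functions $u,v$ gives
$$\chi(x)\operatorname{Re}\omega(u,v)=\operatorname{Re}\big(a\,\omega(u,v)\big),$$
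so $a=\chi(x)$. The derivation $\operatorname{ad}x-\chi(x)D$ maps $\mathcal P$ into its centre. It therefore vanishes on the dense subspace $[\mathcal P,\mathcal P]$. Thus $\mathfrak g=\mathfrak f*\mathcal P$.

**Step 5: $\mathfrak f*\mathcal P$ is primitive if and only if $\mathfrak f$ is.** Since $\theta\circ D=\theta$, the decomposition $\mathfrak k=(\mathfrak k\cap\mathfrak f)\oplus(\mathfrak k\cap\mathcal P)$ is $B$-orthogonal. So $\mathfrak g_0=\mathfrak f_0\oplus\mathcal P^{\ge2}$, where $\mathcal P^{\ge2}$ consists of the series of order at least two.

Suppose $\mathfrak f*\mathcal P$ is primitive. An ideal of $\mathfrak f$ inside $\mathfrak k$ centralizes $z$, hence centralizes $\mathcal P$, and so is zero. An intermediate subalgebra $\mathfrak q$ for $\mathfrak f$ gives the intermediate subalgebra $\mathfrak q+\mathcal P^{\ge2}$. So $\mathfrak f$ is primitive.

Conversely, suppose $\mathfrak f$ is primitive. The pair $\mathcal P$ is effective, as one sees by taking partial derivatives. An ideal inside $\mathfrak k$ therefore meets $\mathcal P$ trivially. It then centralizes $\mathcal P$, lies in $\mathfrak f$, and is zero.

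The quadratic polynomials commute with $\mathfrak f$. They act irreducibly and nontrivially on $(\mathfrak k\cap\mathcal P)/\mathcal P^{\ge2}$, which is not isotropic. So every intermediate subalgebra $\mathfrak q$ equals $(\mathfrak q\cap\mathfrak f)+\mathcal P^{\ge2}=\mathfrak g_0$.

**Step 6: conclusion.** Each splitting decreases $n$. If $n=0$ for an effective pair with an ideal $\mathbb Rz$, then $\mathfrak k$ is a subalgebra and $\mathfrak k\cap\ker\chi$ is an ideal. The algebra is then $\mathbb Rz$ or $\langle y,z\rangle$. Induction and Theorem A give the stated list.

For uniqueness, the Poisson factors are the preimages of the infinite-dimensional minimal closed ideals of $\mathfrak g/\mathbb Rz$. Their common centralizer is $\mathfrak f\cap\ker\chi$, which is $\mathfrak f$ when $\chi=0$.

When $\chi\ne0$, the nilradical of this centralizer meets $\mathfrak k$ in $V$. If $V=0$, then $\mathfrak f=\langle y,z\rangle$. Otherwise $\mathfrak f$ has type (A), and $\mathfrak r$ is the image of $\mathfrak g_0$ in $\mathfrak{csp}(V)$. ∎

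## 8. Consequences

The following extends Lie's bound of 10 for $n=1$.

**Corollary 8.** *A finite-dimensional primitive pair with $n\geq1$ has $\dim\mathfrak g\le(n+1)(2n+3)$, with equality only for $\mathfrak{sp}(2n+2,\mathbb R)$.*

*Proof.* In (E), (A) and (M), the kernel of the action of $\mathfrak g_0$ on $\mathfrak k/\mathfrak g_0$ is an ideal of $\mathfrak g$, hence zero. So $\dim\mathfrak g\le2n+1+\dim\mathfrak{csp}(2n)$.

In (P) we have $\dim\mathfrak g=4n+2+\dim\mathfrak g^0$ with $\mathfrak g^0\subset\mathfrak{csp}(2n)$. This inclusion is an equality only in type $C$. ∎

**Dimension three.** For $n=1$, Theorem A gives the list of [DK].

- (P) gives $\mathfrak{sp}(4,\mathbb R)$ and $\mathfrak{su}(2,1)$, their I.1 and I.4.
- (A) gives I.2, I.3, I.5 and I.6.
- (M) gives $\mathfrak{gl}(2,\mathbb R)$ and $\mathfrak u(2)$, their II.1 and II.2.
- (E) is empty, by (X1).

Theorem B gives Lie's three infinite-dimensional algebras.

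**Dimension five.** For $n=2$, Theorem A reads as follows.

**(P)** The algebras are $\mathfrak{su}(3,1)$, $\mathfrak{su}(2,2)$, $\mathfrak{sp}(6,\mathbb R)$ and split $G_2$.

**(E)** There are three isolated pairs, namely $\mathfrak{su}(3)$ with $\mathfrak l=\mathfrak u(2)$, and $\mathfrak{su}(2,1)$ with $\mathfrak l=\mathfrak u(2)$ or $\mathfrak u(1,1)$. There are also three families with $\nu=\alpha+t\beta$:

- $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, for $0<t<1$;
- $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{sl}(2,\mathbb R)$, for $0<t<1$;
- $\mathfrak{su}(2)\oplus\mathfrak{sl}(2,\mathbb R)$, for $t>0$.

**(A)** The algebras are $\mathfrak r\ltimes\mathfrak{heis}(\mathbb R^4)$, where $\mathfrak r\subset\mathfrak{csp}(4,\mathbb R)$ preserves no line and no Lagrangian plane.

**(M)** There are three kinds:

- $\mathfrak s\oplus\mathbb Rz$ for each $(\mathfrak s,\lambda)$ under (E), now also allowing $t=1$ in the first two families;
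- $\mathfrak s_1\oplus(\mathfrak r_2\ltimes\mathfrak{heis}(\mathbb R^2))$, with $\mathfrak s_1\in\{\mathfrak{su}(2),\mathfrak{sl}(2,\mathbb R)\}$, $\mathfrak r_2\in\{\mathfrak{so}(2),\mathfrak{sl}(2,\mathbb R)\}$, and $\lambda$ elliptic on $\mathfrak s_1$ and zero on $\mathfrak r_2$;
- $\mathfrak{sl}(2,\mathbb R)\ltimes\mathfrak{heis}(\mathbb R^2)$ with elliptic $\lambda$, which gives two pairs according to the sign of $\lambda$ relative to $\omega$.
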